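# A short proof of the Kleppe–Miró-Roig theorem on ideals of submaximal minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleppe and Miró-Roig proved that, under numerical hypotheses, the codimension 4 schemes defined by the submaximal minors of a homogeneous square matrix are dense in a generically smooth component of the Hilbert scheme, and they computed its dimension. We give a short proof by differentiating the adjugate matrix. It uses no obstruction theory and no Hilbert flag schemes, works in every characteristic, and weakens one numerical hypothesis.

## 1. Introduction

Let $\Bbbk$ be an algebraically closed field and $R=\Bbbk[x_0,\dots,x_n]$. Put $r(m)=\dim R_m$, which is $\binom{m+n}{n}$ for $m\ge0$ and $0$ for $m<0$. Fix integers $a_1\le\dots\le a_t$ and $b_1\le\dots\le b_t$, and put
$$F=\bigoplus_i R(b_i),\qquad G=\bigoplus_j R(a_j),\qquad s=\sum_j a_j-\sum_i b_i .$$
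The vector space $V=\operatorname{Hom}(F,G)_0$ consists of the $t\times t$ matrices whose $(j,i)$ entry is a form of degree $a_j-b_i$. For $\varphi\in V$ we write:

- $f=\det\varphi$;
- $I$ for the ideal of $(t-1)$-minors of $\varphi$, with $A=R/I$ and $X=\operatorname{Proj}A$;
- $J$ for the ideal of $(t-2)$-minors of the first $t-1$ rows of $\varphi$.

Let $W=W^{t-1}_{t,t}(\underline b;\underline a)\subset\operatorname{Hilb}(\mathbb P^n)$ be the locus of those $X$ that have codimension 4. Call $\varphi$ *good* if $f\neq0$, $\operatorname{ht}I=4$ and $\operatorname{ht}J\ge6$. The unit ideal has height $\infty$.

**Theorem.** *Let $t\ge3$ and $n\ge5$, and assume:*

- **(H1)** *$a_i\ge b_{\min(i+2,\,t)}$ for $1\le i\le t-1$, with at least one inequality strict;*
- **(H2)** *$a_t>a_{t-1}+a_{t-2}-b_1$.*

*Then $W$ is irreducible and a general $\varphi\in V$ is good. For every good $\varphi$ the Hilbert scheme is smooth at $(X)$, and $\dim W=\dim_{(X)}\operatorname{Hilb}(\mathbb P^n)$ equals*
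$$
\begin{aligned}
&\sum_{i,j}r(a_j-b_i)-\sum_{i<t,\ j}r(a_j-a_i)-\sum_{i,j}r(b_i-b_j)+\sum_{i,\ j<t}r(b_i-a_j)\\
&-\sum_{j,\ i\le k}r(a_t-s-b_i-b_k+a_j)+\sum_{i,j,\ k<t}r(a_t-s-b_i-a_k+a_j)\\
&-\sum_{j,\ i<k<t}r(a_t-s-a_i-a_k+a_j)+\sum_{i\ge2}r(a_t-s+b_i-2b_1).
\end{aligned}\tag{1}
$$
*All indices run over $1,\dots,t$, subject to the restrictions shown.*

### Previous results

Kleppe and Miró-Roig [KM1, Theorem 4.6] proved irreducibility, smoothness at a general $(X)$ and formula (1). They assume $\operatorname{char}\Bbbk=0$, (H2), and $a_i\ge b_{i+3}$ for $i\le t-3$ (with $a_1\ge b_3$ if $t=3$). They also work under the nonemptiness condition $a_{i-1}>b_i$, which is stated in their §4 and invoked in their proof. These hypotheses imply (H1), so the Theorem contains theirs. Our definition of $W$ is the one in their introduction; in particular, entries of degree zero may be nonzero.

Their proof realizes $X$ as the zero scheme of a section of the twisted conormal sheaf of a codimension 2 scheme $Y$. It then applies Kleppe's deformation theory of such zero schemes [K, Theorem 25 and Corollary 41]. That theory rests on Hilbert flag schemes, algebra cohomology, and depth and Ext-vanishing theorems for the normal and conormal modules of $Y$. The later memoir [KM2] extends the flag-scheme method to minors of any size, in characteristic zero. I know of no earlier proof that avoids this machinery.

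### What is new

We compute the tangent space of the Hilbert scheme directly. A tangent vector is a matrix $H$ over $A$ with $\varphi H=H\varphi=0$. The kernel of $\varphi\otimes A$ is generated by the vectors given by Cramer's rule, and (H2) says exactly that the unwanted ones have too high a degree to occur in the last column of $H$. So a perturbation of the first $t-1$ rows of $\varphi$ accounts for the last column of $H$. A perturbation of the last row accounts for the rest.

One exact sequence (Lemma 1) justifies both steps and also gives the dimension. As by-products, the characteristic is arbitrary, $b_{i+3}$ is relaxed to $b_{i+2}$, and "general" is replaced by the explicit condition "good".

Several ingredients have antecedents, although we prove them here. Comparing deformations of a scheme with deformations of its matrix is the classical approach in codimension 2 [E]; see also [KM2, §5]. The Cohen–Macaulay property in Lemma 1 is a case of Bruns's results on the generic map [B]; see [BV, §13] for the modules involved. The idea of tensoring $\varphi^*$ with a rank one module on the hypersurface $f=0$ is related to Ile's work [I]. A version of the isomorphism in Step 1 of Proposition 2 appears in [KM2, §4].

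### Tools

Besides textbook facts on depth, flatness and tangent spaces of Hilbert schemes, we use two classical results.

**The Gulliksen–Negård resolution** ([GN]; [BV, §2.D]). *If $I\ne R$ and $\operatorname{ht}I\ge4$, then $A$ is Cohen–Macaulay of codimension 4 and has a graded free resolution*
$$0\to R(-2s)\to(G^*\otimes F)(-s)\to L(-s)\to(F^*\otimes G)(-s)\to R,\tag{2}$$
*where $L\oplus R^2\cong (F^*\otimes F)\oplus(G^*\otimes G)$.*

**The acyclicity lemma** [PS, Lemme 1.8]. *Let $0\to L_m\to\dots\to L_0$ be a complex of finite modules over a Noetherian local ring. If $\operatorname{depth}L_i\ge i$ and $H_i$ has finite length for all $i>0$, then $H_i=0$ for all $i>0$.*

We use it in the following form.

> **(AC)** Let $\operatorname{ht}I=4$. A complex $0\to L_m\to\dots\to L_0$ of finite $R$-modules with $\operatorname{pd}L_i+i\le4$ for all $i$ is acyclic if it is acyclic at every prime not containing $I$.

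To deduce (AC), localize at a minimal prime of the support of $\bigoplus_{i>0}H_i$ and apply the Auslander–Buchsbaum formula.

## 2. The kernel and cokernel of $\varphi\otimes A$

In this section assume that $f\ne0$ and $\operatorname{ht}I=4$. Let $e_i$ and $y_j$ be the bases of $F$ and $G$, of degrees $-b_i$ and $-a_j$. Let $\psi:G\to F(s)$ be the adjugate of $\varphi$, and write $\psi y_j=\sum_i\psi_{ij}e_i$. The $\psi_{ij}$ generate $I$ and have degrees $s+b_i-a_j$.

For $\dot\varphi\in\operatorname{Hom}(F,G)$ define $\dot\psi$ by $\operatorname{adj}(\varphi+\varepsilon\dot\varphi)=\psi+\varepsilon\dot\psi$, where $\varepsilon^2=0$. Differentiating $\varphi\psi=\psi\varphi=f\cdot\mathrm{id}$ gives
$$\varphi\dot\psi=\operatorname{tr}(\psi\dot\varphi)\,\mathrm{id}-\dot\varphi\psi,\qquad \dot\psi\varphi=\operatorname{tr}(\psi\dot\varphi)\,\mathrm{id}-\psi\dot\varphi.\tag{3}$$

When $\dot\varphi$ is the matrix unit $E_{ji}$, put $\kappa_{ijk}=\dot\psi y_k\in F$. Then (3) gives
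$$\varphi\kappa_{ijk}=\psi_{ij}y_k-\psi_{ik}y_j .\tag{4}$$
We call the $\kappa_{ijk}$ *Cramer vectors*. The degree of $\kappa_{ijk}$ is $s+b_i-a_j-a_k$. Since $\varphi$ is injective, (4) shows that $\kappa_{ijk}=-\kappa_{ikj}$ and $\kappa_{ijj}=0$. The coordinates of the Cramer vectors are the second partial derivatives of the determinant, so up to sign they include all $(t-2)$-minors of $\varphi$.

Put
$$C=\operatorname{coker}\varphi,\quad K=\ker(\varphi\otimes A),\quad M=\operatorname{coker}(\varphi\otimes A),\quad M'=\operatorname{coker}(\varphi^*\otimes A).$$

**Lemma 1.** *There are exact sequences*
$$0\to\Lambda^2F\to F\otimes G\to S^2G\to S^2C\to0,\tag{5}$$
$$0\to C\xrightarrow{\ \iota\ }G^*\otimes S^2C\xrightarrow{\varphi^*\otimes1}F^*\otimes S^2C\xrightarrow{\ \mu\ }C(s)\to M(s)\to0.\tag{6}$$
*Moreover, $\operatorname{pd}_RM\le 4$, $\operatorname{pd}_RM'\le4$, and $K$ is generated by the Cramer vectors.*

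*Proof.* At a prime $\mathfrak p\not\supset I$ some $(t-1)$-minor is a unit. In suitable local bases we therefore have
$$\varphi=\operatorname{diag}(1,\dots,1,f),\qquad \psi=f\varphi^{-1}=\operatorname{diag}(f,\dots,f,1).$$

The complex $0\to\Lambda^2F\to F\otimes G\to S^2G$ has cokernel $S^2C$. It is the part of degree 2 in the $y_j$ of the Koszul complex on $\varphi e_1,\dots,\varphi e_t\in R[y_1,\dots,y_t]$. At $\mathfrak p$ these elements become the regular sequence $y_1,\dots,y_{t-1},fy_t$. So (AC) proves (5), and $\operatorname{pd}S^2C\le2$.

Next define
$$\tilde\mu:F^*\otimes G\otimes G\to G(s),\qquad v\otimes y\otimes y'\mapsto v(\psi y)\,y'.$$
Its image is $IG(s)$. It has the following two properties.

- (a) It sends $e_i^*\otimes(y_j\otimes y_k-y_k\otimes y_j)$ to $\varphi\kappa_{ijk}$, by (4).
- (b) It sends $F^*\otimes\varphi F\otimes G$ and $\varphi^*G^*\otimes G\otimes G$ into $fG=\varphi\psi G$.

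Hence $\tilde\mu$ induces a map $\mu$ as in (6), with cokernel $M(s)$ and with $\mu\circ(\varphi^*\otimes1)=0$. Put $\iota(x)=\sum_jy_j^*\otimes y_jx$. Then $(\varphi^*\otimes1)\iota(x)=\sum_ie_i^*\otimes(\varphi e_i)x=0$, so (6) is a complex.

At $\mathfrak p$, both $C$ and $S^2C$ are free of rank one over $B=R_{\mathfrak p}/(f)$, generated by $y_t$ and $y_t^2$. Thus (6), without the term $M(s)$, becomes
$$0\to B\to B^t\to B^t\to B.$$
The maps are the inclusion of the last coordinate, $\operatorname{diag}(1,\dots,1,0)$, and the projection to the last coordinate. This is exact. Over $R$, the terms in homological degrees $3,2,1,0$ have projective dimensions at most $1,2,2,1$. So (AC) proves (6), and these bounds give $\operatorname{pd}M\le4$. The same argument applied to $\varphi^*$ gives $\operatorname{pd}M'\le4$.

Finally, the Cramer vectors lie in $K$ by (4). Conversely, let $u\in F$ satisfy $\varphi u\in IG$, and write $\varphi u=\tilde\mu(\xi)$. The class of $\xi$ lies in $\ker\mu$. By the exactness of (6), $\xi$ is an $R$-linear combination of the tensors listed in (a) and (b). Therefore
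$$\varphi u\in\varphi\Big(\sum R\kappa_{ijk}+\psi G\Big).$$
Since $\varphi$ is injective and $\psi G\subset IF$, the vector $u$ is a combination of Cramer vectors modulo $IF$. ∎

## 3. The tangent space

Consider the graded $A$-module
$$N=\{H\in\operatorname{Hom}(G,F(s))\otimes A\ :\ \varphi H=0,\ H\varphi=0\}.$$
By (3), the rule $\dot\varphi\mapsto\dot\psi\bmod I$ defines a graded $R$-linear map $\tau:\operatorname{Hom}(F,G)\to N$.

**Proposition 2.** *If $\varphi$ is good and (H2) holds, then $\tau(V)=N_0$ and*
$$\dim N_0=\dim M'_{a_t}+\dim K_{s-a_t}.$$

*Proof.* Let $\rho:N\to K(s-a_t)$ send $H$ to its last column $Hy_t$.

*Step 1: perturbing the last row gives an isomorphism $M'(a_t)\cong\ker\rho$.*

For $v\in F^*$, let $\dot\varphi$ have last row $v$ and all other rows zero. Then the last column of $\dot\psi$ is zero. Its other entries are signed $(t-1)$-minors of the matrix obtained from $\varphi$ by replacing the last row with $v$. If $v$ is a row of $\varphi$, these minors lie in $I$. So $v\mapsto\tau(\dot\varphi)$ induces a map
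$$\theta:M'(a_t)\to\ker\rho .$$

We first check that $\theta$ is bijective at each prime $\mathfrak p\not\supset J$. Pivoting on an invertible $(t-2)$-minor in the first $t-1$ rows gives invertible matrices $P,Q$ over $R_{\mathfrak p}$ with
$$Py_t=y_t,\qquad P\varphi Q=\mathrm{id}_{t-2}\oplus\omega .$$
The entries of the $2\times2$ block $\omega$ generate $I_{\mathfrak p}$. Since the adjugate reverses products and $Py_t=y_t$, we may replace $\varphi$ by $P\varphi Q$.

Now $\varphi=\operatorname{diag}(1,\dots,1,0,0)$ over $A_{\mathfrak p}$. So $M'_{\mathfrak p}$ is free over $A_{\mathfrak p}$ on $e_{t-1}^*,e_t^*$, and $N_{\mathfrak p}$ consists of the matrices supported in the lower right $2\times2$ block. In that block,
$$\theta(\alpha e_{t-1}^*+\beta e_t^*)=\begin{pmatrix}\beta&0\\-\alpha&0\end{pmatrix}.$$
Hence $\theta_{\mathfrak p}$ is bijective.

It follows that any associated prime $\mathfrak p$ of $\ker\theta$ or $\operatorname{coker}\theta$ contains $J$, and so has height at least 6. Both $M'$ and $A$ have projective dimension at most 4, hence depth at least 2 at such a prime. In particular $\mathfrak p$ is not associated to $M'$, so $\ker\theta=0$. The module $\ker\rho$ embeds in a free $A$-module, so it has depth at least 1 at $\mathfrak p$. The depth lemma now gives $\operatorname{depth}(\operatorname{coker}\theta)_{\mathfrak p}\ge1$. Thus $\operatorname{coker}\theta$ has no associated prime and is zero.

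*Step 2: $\rho\tau(V)=K_{s-a_t}$.*

By Lemma 1, $K$ is generated by the $\kappa_{ijk}$ with $j<k$. If $k<t$, then (H2) gives
$$\deg\kappa_{ijk}\ge s+b_1-a_{t-2}-a_{t-1}>s-a_t .$$
So in degree $s-a_t$ only the generators $\kappa_{ijt}=\rho\tau(E_{ji})$ contribute. This proves Step 2.

The two steps give an exact sequence $0\to M'_{a_t}\to N_0\to K_{s-a_t}\to0$. The subspace $\tau(V)\subset N_0$ contains the first term and maps onto the last, so it equals $N_0$. ∎

## 4. Irreducibility and smoothness

From now on assume the hypotheses of the Theorem. Summing the inequalities in (H1) gives
$$s-a_t>b_t-b_1-b_2\ge-b_1.\tag{7}$$
In particular all $(t-1)$-minors have positive degree, so $I\neq R$ for every $\varphi\in V$.

**Lemma 3.** *A general $\varphi\in V$ is good.*

*Proof.* Evaluation at any nonzero point of $\Bbbk^{n+1}$ maps $V$ linearly onto the space $V'$ of scalar matrices whose $(j,i)$ entry is zero whenever $a_j<b_i$. By (H1), the first $\min(j+2,t)$ entries of row $j$ are unconstrained. Thus $V'$ contains the identity matrix, and $f\ne0$ for general $\varphi$.

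Suppose the first $m$ rows of a matrix in $V'$ have rank at most $m-2$. Then there are $j<k\le m$ such that row $j$ is a combination of the $j-1$ earlier rows, and row $k$ is a combination of the $k-2$ earlier rows other than row $j$. The matrix is determined by these coefficients and its other $t-2$ rows. For given $j$ and $k$, such matrices therefore have codimension in $V'$ at least
$$\big(\min(j+2,t)-(j-1)\big)+\big(\min(k+2,t)-(k-2)\big).$$
This is at least $2+2$ if $m=t$, and at least $3+3$ if $m=t-1$.

So the closed subsets of $V\times\mathbb P^n$ defined by $I$ and $J$ have codimension at least 4 and 6 respectively. Their general fibres over $V$ satisfy the same bounds or are empty. Since $n+1\ge6$, we get $\operatorname{ht}I\ge4$ and $\operatorname{ht}J\ge6$ in either case. By Gulliksen–Negård, $\operatorname{ht}I=4$. ∎

Let $U\subset V$ be the nonempty open set where $\operatorname{ht}I\ge4$. By (2), the Hilbert polynomial of $X$ is constant on the variety $U$. So the family is flat and defines a morphism $\pi:U\to\operatorname{Hilb}(\mathbb P^n)$ with image $W$. Hence **$W$ is irreducible**.

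Let $\varphi$ be good. Since $\operatorname{depth}A=n-3\ge2$, the tangent space of the Hilbert scheme at $(X)$ is
$$T=\operatorname{Hom}(\mathcal I_X,\mathcal O_X)=\operatorname{Hom}_R(I,A)_0 .$$
An element $h\in T$ is determined by the matrix $H=(h(\psi_{ij}))$, which satisfies $\varphi H=H\varphi=h(f)\,\mathrm{id}$. Over $A$ we have $h(f)\kappa_{ijk}=H\varphi\kappa_{ijk}=0$, so $h(f)J=0$. All associated primes of $A$ have height 4, so none contains $J$, and hence $h(f)=0$. Thus $h\mapsto H$ embeds $T$ in $N_0$.

The differential $d\pi_\varphi$ sends $\dot\varphi\in V$ to the first-order deformation defined by the entries of $\psi+\varepsilon\dot\psi$. This is the homomorphism $\psi_{ij}\mapsto\dot\psi_{ij}$. So the composite
$$V\xrightarrow{\ d\pi_\varphi\ }T\hookrightarrow N_0$$
is $\tau$. By Proposition 2, $T=N_0$ and $d\pi_\varphi$ is surjective.

The fibre of $\pi$ through $\varphi$ therefore has dimension at most $\dim V-\dim T$ at $\varphi$. The theorem on fibre dimensions gives the first inequality in
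$$\dim T\le\dim W\le\dim_{(X)}\operatorname{Hilb}(\mathbb P^n)\le\dim T .$$
Hence **the Hilbert scheme is smooth at $(X)$**, and
$$\dim W=\dim_{(X)}\operatorname{Hilb}(\mathbb P^n)=\dim M'_{a_t}+\dim K_{s-a_t}.\tag{8}$$

## 5. The dimension formula

It remains to evaluate (8). To a finite graded $R$-module $D$ attach its class $[D]\in\mathbb Z[z,z^{-1}]$, which is additive on exact sequences and normalized by $[R(m)]=z^m$. Let $\chi$ be the linear map with $\chi(z^m)=r(m)$. Then $\dim D_m=\chi(z^m[D])$, and $\chi$ kills negative powers of $z$.

For a Laurent polynomial $p$ put
$$\sigma(p)=\tfrac12\big(p(z)^2+p(z^2)\big),\qquad\lambda(p)=p^2-\sigma(p)=\sigma(-p).$$
For graded free modules $P$ and $Q$ we have $\sigma([P]-[Q])=[S^2P]-[P][Q]+[\Lambda^2Q]$. Set
$$q=z^{-s},\qquad w=z^{a_t},\qquad c=[G]-[F],\qquad c'=[F^*]-[G^*].$$
The sequences (2), (5) and (6), for $\varphi$ and $\varphi^*$, give
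$$[A]=(1-q)^2-qcc',\qquad [M]=(1-q)c-qc'\sigma(c),\qquad [M']=(1-q)c'-qc\,\sigma(c').$$
Consequently
$$[K]=[M]-c[A]=q\big((1-q)c+c'\lambda(c)\big).$$

Now separate the last row by setting
$$g=c-w=\sum_{j<t}z^{a_j}-\sum_iz^{b_i},\qquad g'=c'+w^{-1}=\sum_iz^{-b_i}-\sum_{j<t}z^{-a_j}.$$
Then $\lambda(c)=\lambda(g)+wg$ and $\sigma(c')=\sigma(g')-w^{-1}g'$, so
$$
\begin{aligned}
w[M']&=(1-q)\,wc'+qcg'-qwc\,\sigma(g'),\\
(qw)^{-1}[K]&=(1-q)\,w^{-1}c+c'g+w^{-1}c'\lambda(g).
\end{aligned}
$$
Add these and use $wc'+w^{-1}c=cg'-c'g$. By (8),
$$\dim W=\chi\Big(cg'-qw[G]\sigma(g')+qw[F]\sigma(g')+qc'g+w^{-1}c'\lambda(g)\Big),\tag{9}$$
where
$$\sigma(g')=\sum_{i\le k}z^{-b_i-b_k}-\sum_{i,\ k<t}z^{-b_i-a_k}+\sum_{i<k<t}z^{-a_i-a_k}.$$

We evaluate the five terms of (9), using the consequences $a_1\ge b_2$ and $a_{t-2}\ge b_t$ of (H1).

- The term $cg'$ gives the first four sums in (1).
- The term $-qw[G]\sigma(g')$ gives the next three sums.
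- Apart from its first summand $z^{-2b_1}$, every summand of $\sigma(g')$ has exponent at most $-b_1-b_2$. By (7), these contribute nothing to $\chi(qw[F]\sigma(g'))$. What remains is $\sum_ir(a_t-s+b_i-2b_1)$, whose term $i=1$ vanishes by (7). This is the last sum in (1).
- The exponents in $c'$, $g$ and $\lambda(g)$ are at most $-b_1$, $a_{t-1}$ and $a_{t-1}+a_{t-2}$ respectively. So $qc'g$ has only negative exponents by (7), and $w^{-1}c'\lambda(g)$ has only negative exponents by (H2). Both terms contribute zero.

Thus (9) equals (1), and the Theorem is proved. ∎
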